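# The spectral gap of the fractional Laplacian on convex domains: a dimension-free bound for symmetric domains and the exact order in the plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $0<\alpha<2$ and let $D\subset\mathbb R^d$ be a bounded convex domain with diameter $L$ and inradius $r$. The symmetric $\alpha$-stable process killed on leaving $D$ has Dirichlet form
$$\mathcal E(u)=\int_{\mathbb R^d}|\xi|^\alpha|\hat u(\xi)|^2\,d\xi,\qquad u\in H^{\alpha/2}(\mathbb R^d),\quad u=0\text{ off }D .$$
Let $\lambda_1<\lambda_2\le\cdots$ be its eigenvalues, with orthonormal eigenfunctions $\varphi_1>0,\varphi_2,\dots$.

### Known results

For the Laplacian, Andrews and Clutterbuck [AC] proved $\lambda_2-\lambda_1\ge3\pi^2/L^2$. For $\alpha<2$ the best results known to us are the following.

* Dyda and Kulczycki [DK, Theorem 1.4] proved $\lambda_2-\lambda_1\ge c_\alpha r^{2-\alpha}/L^2$ for planar convex domains symmetric in both coordinate axes. The case $\alpha=1$ is due to Bañuelos and Kulczycki [BK]. The paper [DK] also found the order of the gap of rectangles, and asked for the best lower bound for convex domains in $\mathbb R^d$.
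* R. Chen [C] recently found the asymptotics, with leading constants, of the infimum of $L^\alpha(\lambda_2-\lambda_1)$ over all planar convex domains of area $\theta L^2$, as $\theta\to0$. The orders are $\theta$, $\theta\log(1/\theta)$ and $\theta^{2-\alpha}$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$.
* For $d\ge3$ there is Kwaśnicki's bound [Kw], valid for all bounded open sets:
$$\lambda_2-\lambda_1\ge c_{d,\alpha}\,\lambda_1^{-d/\alpha}L^{-d-\alpha}.\tag{1}$$
For convex domains it has order $r^d/L^{d+\alpha}$.

### New results

Our main result extends the theorem of [DK] to every dimension and requires only central symmetry.

**Theorem 1.** Let $d\ge1$, $0<\alpha<2$, and let $D=-D$ be a bounded convex domain in $\mathbb R^d$. Then
$$\lambda_2-\lambda_1\ \ge\ \frac{2\alpha^2}{e\,\Gamma(2-\alpha/2)}\,\frac{\lambda_2^{\,1-2/\alpha}}{L^2}\ \ge\ \frac{2\alpha^2}{e\,j_{d/2}^{\,2-\alpha}}\,\frac{r^{2-\alpha}}{L^2},$$
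where $j_{d/2}$ is the first positive zero of the Bessel function $J_{d/2}$. The order $r^{2-\alpha}/L^2$ is optimal whenever $d+\alpha>3$, in particular for all $d\ge3$ and all $\alpha$.

The first constant does not depend on $d$. The bound improves the order of (1) by the factor $(L/r)^{d+\alpha-2}$. In the setting of [BK] ($d=2$, $\alpha=1$, bounding box $[-a,a]\times[-b,b]$, $a\ge b$) it gives $b/(60a^2)$ in place of $10^{-7}b/a^2$.

In the plane we need no symmetry, and we determine the order of the gap of each individual domain. Scale and place $D\subset\mathbb R^2$ so that its minimal width is $1$ and $D\subset\mathbb R\times(0,1)$. Write $D_x=\{y:(x,y)\in D\}$. For $0<\delta\le1$ and $t>0$ put
$$\ell(\delta)=\big|\{x:|D_x|>1-\delta\}\big|,\qquad \Psi(t)=\frac1{t^2}\int_0^t\frac{dv}{(1+v)^\alpha}.$$
For $t\ge1$, $\Psi(t)$ has order $t^{-1-\alpha}$, $t^{-2}\log(1+t)$ or $t^{-2}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

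**Theorem 2.** For every bounded planar convex domain so normalized, the equation $\varepsilon=\Psi(\ell(\varepsilon))$ has a unique solution $\varepsilon_D\in(0,1)$, and
$$C_\alpha^{-1}\varepsilon_D\le\lambda_2-\lambda_1\le C_\alpha\,\varepsilon_D .$$

Since $\varepsilon_D\ge\Psi(L)$, this contains the worst-case orders of [C], though not the leading constants. For other shapes the gap is much larger than the worst case. If $\alpha\ne1$ and $q=\min(2,1+\alpha)$, it has order $L^{-q}$ for rectangles, $L^{-2q/(2+q)}$ for ellipses and $L^{-q/(1+q)}$ for triangles.

The proof of Theorem 1 also gives a Brunn–Minkowski inequality.

**Theorem 3.** For origin-symmetric bounded convex domains $D_0,D_1\subset\mathbb R^d$,
$$\lambda_1(D_0+D_1)^{-1/\alpha}\ge\lambda_1(D_0)^{-1/\alpha}+\lambda_1(D_1)^{-1/\alpha}.$$

We do not settle the case of non-symmetric convex domains in dimension $d\ge3$.

### Method and credit

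The classical proofs use log-concavity of $\varphi_1$. For $\alpha<2$ this fails even on ellipses (Section 7). We show instead that, on symmetric domains, certain measures built from $\varphi_1$ satisfy a dimension-free Poincaré inequality.

The main input is the Gaussian (B)-theorem [CFM]. Its use for Gaussian mixtures follows [ENT], and the treatment of odd functions follows [BaK]. Brascamp–Lieb and Prékopa theorems for even functions and a single rotation-invariant weight are in [CR, CE]; we need products of many such weights. Subordination was used to study the shape of $\varphi_1$ in [BKM]. The heat-flow computation in Section 5 is a variant of one used for the proximal sampler [CCSW].

The length $\ell(\varepsilon_D)$ is the fractional analogue of Jerison's length scale [J]. Reduction of a thin planar domain to one dimension also underlies [C], where a one-dimensional analogue of Theorem 2 for convex potentials is proved by compactness. Our proof is direct and uses a Moser-type logarithmic estimate.

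## 2. Preliminaries

The Fourier transform is unitary, and $\|\cdot\|$ is the $L^2$ norm. Put $\sigma=\alpha/2$. Let $G_s=e^{s\Delta}$, with kernel $g_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$, and let $\nu(ds)=\frac{\sigma}{\Gamma(1-\sigma)}s^{-1-\sigma}ds$. Then
$$|\xi|^\alpha=\int_0^\infty(1-e^{-s|\xi|^2})\,\nu(ds),\qquad \int_0^\infty g_s(x)\,\nu(ds)=\frac{A}{|x|^{d+\alpha}},$$
where $A=A(d,\alpha)>0$. We use the following known results.

**(a) Ground-state formula** [DK, Lemma 2.2]. For $u$ in the form domain and $f=u/\varphi_1$,
$$\mathcal E(u)-\lambda_1\|u\|^2=\frac A2\iint_{D\times D}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,\varphi_1(x)\varphi_1(y)\,dx\,dy.\tag{2}$$
The eigenfunctions are bounded. So is $\varphi_2/\varphi_1$, by intrinsic ultracontractivity [Ku].

**(b) Prékopa's theorem and the Brascamp–Lieb inequality** [BL]. Marginals of log-concave functions are log-concave. A probability density $e^{-\beta|x|^2/2}\rho(x)$ with $\rho$ log-concave satisfies $\operatorname{Var}f\le\beta^{-1}\mathbb E|\nabla f|^2$.

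**(c) The strong (B)-theorem** [CFM]. Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, and write $e^aZ=(e^{a_1}Z_1,\dots,e^{a_n}Z_n)$. If $K=-K$ is convex, then $a\mapsto\mathbb P(e^aZ\in K)$ is log-concave on $\mathbb R^n$.

## 3. A Prékopa theorem for Gaussian mixtures

Call $W:\mathbb R\times\mathbb R^n\to(-\infty,\infty]$ *admissible* if it is convex, lower semicontinuous and bounded below, and $W(t,-h)=W(t,h)$.

**Lemma 4.** If $W$ is admissible, then $\Phi(t,a)=\mathbb E\,e^{-W(t,e^aZ)}$ is log-concave on $\mathbb R\times\mathbb R^n$.

*Proof.* We may assume $W\ge0$ and $W\not\equiv\infty$. We use repeatedly that pointwise limits of log-concave functions are log-concave. Let $Z'$ be a standard Gaussian vector in $\mathbb R^M$, independent of $Z$.

*Step 1: $W=W(h)$ is finite and independent of $t$.* The set
$$K=\{(h,z)\in\mathbb R^n\times\mathbb R^M:|z|\le\delta(1-W(h)/M)\}$$
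is symmetric and convex. By (c), $\mathbb P((e^aZ,Z')\in K)/\mathbb P(|Z'|\le\delta)$ is log-concave in $a$. As $\delta\to0$ it tends to $\mathbb E(1-W(e^aZ)/M)_+^M$. As $M\to\infty$ this tends to $\mathbb Ee^{-W(e^aZ)}$.

*Step 2: $W$ is $k$-Lipschitz.* The function $W^*(t,h)=W(t,h)+kt$ is convex, nondecreasing in $t$, and nonnegative for $t\ge0$. The function
$$\vartheta_M(z)=M^{1/4}\big(M^{-1/2}|z|-1\big)_+$$
is even and convex on $\mathbb R^M$. Hence $(z,h)\mapsto W^*(\vartheta_M(z),h)$ is even, convex and nonnegative. By Step 1,
$$(t,a)\mapsto\mathbb E\exp\Big(-W^*\big(\vartheta_M(e^{tM^{-1/4}}Z'),\,e^aZ\big)\Big)$$
is log-concave.

Since $|Z'|-\sqrt M$ is bounded in probability, $\vartheta_M(e^{tM^{-1/4}}Z')\to t$ in probability for each $t\ge0$. By bounded convergence, $e^{-kt}\Phi(t,a)$ is log-concave on $\{t\ge0\}$, and hence so is $\Phi$. Translating $W$ in $t$ removes the restriction $t\ge0$.

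*Step 3: general $W$.* The functions $W_k(p)=\inf_{p'}\big(W(p')+k|p-p'|\big)$ are admissible and Lipschitz, and they increase to $W$. Apply Step 2 and dominated convergence. ∎

For $m>1$ define the truncated jump kernel $k_m=\int_{1/m}^m g_s\,\nu(ds)$.

**Corollary 5.** Let each of $q_1,\dots,q_N$ be a function on $\mathbb R^d$ of the form $g_s$, $k_m$ or $1$. Let $W$ be admissible on $\mathbb R\times(\mathbb R^d)^N$ and equal to $+\infty$ outside a compact set. Then
$$t\mapsto\int e^{-W(t,h)}\prod_{i=1}^Nq_i(h_i)\,dh$$
is log-concave.

*Proof.* Put $2s_i=e^{2a_i}$. By Lemma 4, $\int e^{-W(t,h)}\prod_i g_{s_i}(h_i)\,dh$ is jointly log-concave in $(t,a_1,\dots,a_N)$. In the variable $a_i$, the restriction of $\nu$ to $[1/m,m]$ has density $\mathrm{const}\cdot e^{-\alpha a_i}$ on an interval, which is log-concave. Prékopa's theorem therefore handles the factors $k_m$. The factors $1$ are limits of $(4\pi s)^{d/2}g_s$ as $s\to\infty$. ∎

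## 4. A Poincaré inequality for the ground state

Let $T_m$ be the operator on $L^2(D)$ with kernel $k_m(x-y)$. It is compact and nonnegative definite, and its kernel is strictly positive. So $\|T_m\|$ is a simple eigenvalue with a positive normalized eigenfunction $\varphi^{(m)}$. By the spectral theorem, as $n\to\infty$,
$$\frac{T_m^n1_D}{\|T_m^n1_D\|}\to\varphi^{(m)}\ \text{ in }L^2,\qquad\langle1_D,T_m^n1_D\rangle^{1/n}\to\|T_m\|.\tag{3}$$
Put $\lambda^{(m)}=\nu([1/m,m])-\|T_m\|$.

**Lemma 6.** As $m\to\infty$, $\lambda^{(m)}\to\lambda_1$ and $\varphi^{(m)}\to\varphi_1$ in $L^2$.

*Proof.* Let $\psi_m(\xi)=\int_{1/m}^m(1-e^{-s|\xi|^2})\,\nu(ds)$. This is increasing in $|\xi|$, and it increases to $|\xi|^\alpha$ as $m\to\infty$. The minimum of $\int\psi_m|\hat u|^2$ over unit vectors of $L^2(D)$ is $\lambda^{(m)}$, attained at $\varphi^{(m)}$. Hence $\lambda^{(m)}\le\lambda_1$, and
$$\limsup_{m\to\infty}\int_{|\xi|>M}|\widehat{\varphi^{(m)}}|^2\le\lambda_1M^{-\alpha}.$$

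Suppose a subsequence of $\varphi^{(m)}$ converges weakly to $v$. Since $D$ is bounded, the Fourier transforms converge pointwise and boundedly. With the tail bound, this gives convergence in $L^2$. Thus $v\ge0$ and $\|v\|=1$. Fatou's lemma gives $\mathcal E(v)\le\liminf\lambda^{(m)}\le\lambda_1$ along the subsequence. So $v=\varphi_1$, and both claims follow. ∎

**Proposition 7.** Let $D=-D$ be convex and $R=L/2$. Fix $s>0$ and $\theta\in[0,1]$. Let $(X,Y)$ have density proportional to $\varphi_1(x)g_s(x-y)\varphi_1(y)$, and let $\mu$ be the law of $(1-\theta)X+\theta Y$. Then
$$\operatorname{Var}_\mu f\le\frac{eR^2}2\int|\nabla f|^2\,d\mu\qquad\text{for all }f\in C^\infty(\mathbb R^d).$$

*Proof.* For fixed $f$, both sides are continuous under $L^2(D)$-convergence of the weight $\varphi_1$. By (3) and Lemma 6, we may replace $\varphi_1$ by $T_m^n1_D$. Then $(X,Y)$ is the $(x_0,y_0)$-marginal of the measure on $\overline D^{\,2n+2}$ with density proportional to
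$$g_s(y_0-x_0)\prod_{i=1}^nk_m(x_i-x_{i-1})\,k_m(y_i-y_{i-1}).$$
Change variables linearly to $w=(1-\theta)x_0+\theta y_0$ and the $2n+1$ increments $h_0,\dots,h_{2n}$ in this product. The density becomes proportional to
$$1_{\mathcal K}(w,h)\,g_s(h_0)\prod_{i=1}^{2n}k_m(h_i),$$
where $\mathcal K$ is compact, convex and origin-symmetric, and $|w|\le R$ on $\mathcal K$.

Let $\beta=2/R^2$, and let $\tilde\mu$ be the probability measure proportional to $e^{-\beta|w|^2/2}\mu(dw)$. We claim that
$$\operatorname{Var}_{\tilde\mu}f\le\beta^{-1}\int|\nabla f|^2\,d\tilde\mu.\tag{4}$$

*Odd $f$.* Write each $k_m$ as a mixture of Gaussians and integrate out $h$. By (b), $\tilde\mu$ is a mixture of probability densities $e^{-\beta|w|^2/2}\rho(w)$ with $\rho$ even and log-concave. Under each of them $f$ has mean zero, so $\mathbb Ef^2\le\beta^{-1}\mathbb E|\nabla f|^2$. Averaging gives (4).

*Even $f$.* For $\delta>0$ put
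$$U(t,w)=\frac\beta2|w|^2+tf(w)+\frac{t^2}2\Big(\frac{|\nabla f(w)|^2}\beta+\delta\Big).$$
This is even in $w$. At $t=0$ its Hessian in $(t,w)$ is
$$\begin{pmatrix}\beta^{-1}|\nabla f|^2+\delta&\nabla f^{\mathsf T}\\ \nabla f&\beta I\end{pmatrix},$$
which is positive definite. By compactness, $U$ is convex on $[-t_0,t_0]\times\{|w|\le R\}$ for some $t_0>0$.

Apply Corollary 5 to the function equal to $U(t,w)$ on $[-t_0,t_0]\times\mathcal K$ and to $+\infty$ elsewhere, with weight $1$ in the variable $w$. It shows that $t\mapsto\log\int e^{-U(t,w)}\mu(dw)$ is concave near $0$. Its second derivative at $0$ is
$$\operatorname{Var}_{\tilde\mu}f-\beta^{-1}\int|\nabla f|^2\,d\tilde\mu-\delta.$$
Letting $\delta\to0$ gives (4).

*General $f$.* Since $\tilde\mu$ is even, both sides of (4) split into the sum of the contributions of the even and odd parts of $f$. This proves (4).

Finally, $e^{-1}\le e^{-\beta|w|^2/2}\le1$ on the support of $\mu$. With $c=\int f\,d\tilde\mu$, (4) gives
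$$\operatorname{Var}_\mu f\le e\int(f-c)^2e^{-\beta|w|^2/2}\,d\mu\le\frac e\beta\int|\nabla f|^2\,d\mu.\qquad∎$$

**Proof of Theorem 3.** Let $D_t=(1-t)D_0+tD_1$. The set $\{(t,x):0\le t\le1,\ x\in\overline{D_t}\}$ is compact and convex, with symmetric sections. Use $x_0$ and the increments $x_i-x_{i-1}$ as variables. Corollary 5 shows that
$$t\mapsto\int_{D_t^{n+1}}\prod_{i=1}^nk_m(x_i-x_{i-1})\,dx_0\cdots dx_n$$
is log-concave. By (3), the norm of $T_m$ on $L^2(D_t)$ is log-concave in $t$, so it is at least the smaller of its endpoint values. Lemma 6 then gives
$$\lambda_1(D_t)\le\max\{\lambda_1(D_0),\lambda_1(D_1)\}.$$
Put $\rho_i=\lambda_1(D_i)^{-1/\alpha}$. The domains $D_i/\rho_i$ have first eigenvalue $1$. Applying the last inequality to them with $t=\rho_1/(\rho_0+\rho_1)$ gives $\lambda_1(D_0+D_1)\le(\rho_0+\rho_1)^{-\alpha}$. ∎

## 5. Proof of Theorem 1

Put $f=\varphi_2/\varphi_1$ and $P=eR^2/2=eL^2/8$. By (2),
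$$\lambda_2-\lambda_1=\int_0^\infty E_s\,\nu(ds),\qquad E_s=\frac12\iint(f(x)-f(y))^2g_s(x-y)\varphi_1(x)\varphi_1(y)\,dx\,dy.\tag{5}$$
Fix $s>0$. Choose $c$ so that $u=\varphi_2-c\varphi_1$ satisfies $\langle u,G_s\varphi_1\rangle=0$. Replacing $f$ by $f-c$ and expanding the square gives
$$E_s=N_0-\langle u,G_su\rangle,\qquad N_0=\int_D\frac{u^2}{\varphi_1}\,G_s\varphi_1.$$

**Step 1: interpolation by the heat flow.** For $\tau>0$ put $p_\tau=G_\tau\varphi_1$ and $F_\tau=G_\tau u/p_\tau$. For $0<\tau\le s/2$ let
$$N(\tau)=\int_{\mathbb R^d}F_\tau^2\,p_\tau p_{s-\tau}.$$
Then $N(s/2)=\langle u,G_su\rangle$. By Cauchy–Schwarz, $F_\tau^2p_\tau\le G_\tau(1_Du^2/\varphi_1)$, so $N(\tau)\le N_0$. The identity $(\partial_\tau-\Delta)(F_\tau^2p_\tau)=-2|\nabla F_\tau|^2p_\tau$ yields
$$N'(\tau)=-2\int|\nabla F_\tau|^2\,p_\tau p_{s-\tau}.$$
To justify the differentiation and integration by parts, note that $u/\varphi_1$ and $D$ are bounded. Hence, locally uniformly in $\tau>0$, the function $F_\tau$ and its spatial derivatives are bounded, while $p_\tau$ and its derivatives have Gaussian decay.

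**Step 2: the Poincaré inequality.** With $\theta=\tau/s$,
$$g_\tau(z-x)\,g_{s-\tau}(z-y)=g_s(x-y)\,g_{\tau(1-\theta)}\big(z-(1-\theta)x-\theta y\big).$$
So $p_\tau p_{s-\tau}\,dz$ is proportional to the convolution of the measure $\mu$ of Proposition 7 with a Gaussian of covariance $2\tau(1-\theta)I$. Poincaré constants are subadditive under convolution, by tensorization of the variance. The Poincaré constant of this measure is therefore at most $P+2\tau$.

Also $\int F_\tau p_\tau p_{s-\tau}=\langle u,G_s\varphi_1\rangle=0$. Hence $N'\le-2N/(P+2\tau)$, so $(P+2\tau)N(\tau)$ is nonincreasing. Comparing $\tau=s/2$ with $\tau\to0$ gives $(P+s)\langle u,G_su\rangle\le PN_0$, that is,
$$E_s\ge\frac sP\,\langle u,G_su\rangle.\tag{6}$$

**Step 3: integration in $s$.** We have $\|u\|\ge1$ and $\mathcal E(u)\le\lambda_2\|u\|^2$. Since $e^{-x}\ge1-x^\sigma$ for $x\ge0$, Plancherel's theorem gives $\langle u,G_su\rangle\ge(1-s^\sigma\lambda_2)_+$. By (5) and (6),
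$$\lambda_2-\lambda_1\ge\frac{\sigma}{P\,\Gamma(1-\sigma)}\int_0^{\lambda_2^{-1/\sigma}}(s^{-\sigma}-\lambda_2)\,ds=\frac{\sigma^2}{P\,\Gamma(2-\sigma)}\,\lambda_2^{1-1/\sigma}.$$
This is the first inequality of Theorem 1.

Jensen's inequality gives $\mathcal E(v)\le\|\nabla v\|^\alpha$ when $\|v\|=1$. The second eigenvalue of the Dirichlet Laplacian on a ball of radius $r$ is $(j_{d/2}/r)^2$. By min–max, $\lambda_2\le(j_{d/2}/r)^\alpha$. Since $\Gamma(2-\sigma)\le1$, the second inequality follows.

**Step 4: optimality.** Let $d+\alpha>3$. Let $B$ be the unit ball of $\mathbb R^{d-1}$, with first eigenvalue $\Lambda$ and normalized ground state $\phi$. Take $D=(-a,a)\times B$ with $a\ge1$, so that $r=1$ and $L\le3a$.

Write frequencies as $(\xi,\zeta)\in\mathbb R\times\mathbb R^{d-1}$. Then
$$|\zeta|^\alpha\le(\xi^2+|\zeta|^2)^\sigma\le|\zeta|^\alpha+\sigma\xi^2|\zeta|^{\alpha-2}.$$
The left inequality gives $\lambda_1\ge\Lambda$. Apply the right one to $\eta\otimes\phi$, with $\eta$ in the span of the first two Dirichlet eigenfunctions of $-d^2/dx^2$ on $(-a,a)$. This gives
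$$\lambda_2\le\Lambda+\frac{\sigma\pi^2}{a^2}\int_{\mathbb R^{d-1}}|\zeta|^{\alpha-2}|\hat\phi(\zeta)|^2\,d\zeta.$$
The integral is finite because $\hat\phi\in L^2\cap L^\infty$ and $d+\alpha>3$. Thus $\lambda_2-\lambda_1\le C_{d,\alpha}\,r^{2-\alpha}/L^2$. ∎

## 6. Proof of Theorem 2

In this section $c$ and $C$ denote positive constants depending only on $\alpha$. Note that $t\Psi(t)$ is decreasing and less than $1$, while $t^2\Psi(t)$ is increasing.

### 6.1 A discrete oscillation estimate

For $J\subset\mathbb Z$ put $\mathcal D_J(g)=\sum_{i,j\in J,\ i\ne j}(g_i-g_j)^2|i-j|^{-2-\alpha}$.

**Lemma 8.** If $J$ consists of $n$ consecutive integers, then
$$\big(\max_Jg-\min_Jg\big)^2\le\frac{C\,\mathcal D_J(g)}{n\Psi(n)}.$$

*Proof.* Let $\omega(k)=\big(\sum_{i,\,i+k\in J}(g_{i+k}-g_i)^2\big)^{1/2}$. Then $\omega(k+l)\le\omega(k)+\omega(l)$ for $k,l\ge0$. Writing $\bar g_J$ for the mean of $g$ on $J$, we have
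$$v:=\sum_{i\in J}(g_i-\bar g_J)^2=\frac1n\sum_{k=0}^{n-1}\omega(k)^2.$$

Fix $1\le m\le n$ and put $S_m=\sum_{k\le m}\omega(k)^2$. Averaging $\omega(m)^2\le2\omega(k)^2+2\omega(m-k)^2$ over $0\le k\le m$ gives $\omega(m)^2\le4S_m/m$. For $k<n$, division with remainder gives
$$\omega(k)^2\le2(n/m)^2\omega(m)^2+2\,\omega(k\bmod m)^2.$$
Each remainder occurs at most $2n/m$ times. Hence $v\le12n^2S_m/m^3$. Multiply by $n^{-2}m^{-\alpha}$ and sum over $m$:
$$\Psi(n)\,v\le12\sum_{m=1}^nS_m\,m^{-3-\alpha}\le C\,\mathcal D_J(g).\tag{7}$$

Given $i\in J$, choose integer intervals $J=J_0\supset J_1\supset\dots\supset\{i\}$ of sizes $n_{k+1}=\lceil n_k/2\rceil\le\frac23n_k$. By (7) applied on $J_k$,
$$|\bar g_{J_{k+1}}-\bar g_{J_k}|^2\le\frac{C\,\mathcal D_J(g)}{n_k\Psi(n_k)}\le\Big(\frac{n_k}n\Big)^{\min(\alpha,1/2)}\frac{C\,\mathcal D_J(g)}{n\Psi(n)}.$$
The last step uses the orders of $\Psi$ listed in Section 1. Summing the square roots, a geometric series, bounds $|g_i-\bar g_J|$ as required. ∎

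### 6.2 Geometry

The minimal width is $1$, so $\overline D-\overline D$ contains the unit disc, and in particular the point $(0,1)$. After a horizontal translation, $\{0\}\times[0,1]\subset\overline D$. Over the projection of $D$ we can then write $D_x=(b_-(x),1-b_+(x))$, where $b_\pm\ge0$ are convex and $b_\pm(0)=0$.

Let $V(x)=1-|D_x|$ and $I(\delta)=\{V<\delta\}$ for $0<\delta\le1$. This is an interval of length $\ell(\delta)$. By convexity,
$$\theta\,\ell(\delta)\le\ell(\theta\delta)\le\ell(\delta)\quad(0<\theta\le1),\qquad I(\delta)\times(\delta,1-\delta)\subset D\quad(\delta<\tfrac12).\tag{8}$$
So $\ell$ is positive, continuous and nondecreasing. Also $\ell(1)\ge1$, so $0<\Psi(\ell(1))<1$. Since $\Psi$ is decreasing, $\varepsilon=\varepsilon_D$ exists and is unique. From now on write $\ell=\ell(\varepsilon)$, so that $\Psi(\ell)=\varepsilon$ and $\ell\le1/\varepsilon$.

Let $\varepsilon_0=\varepsilon_0(\alpha)>0$ be small, and suppose first that $\varepsilon\ge\varepsilon_0$. By (8), $L\le1+\ell(1)\le1+\varepsilon_0^{-2}$. Also $D$ contains a $\frac14\times\frac12$ rectangle, so $\lambda_2\le C$. Together with (1), this gives $c\le\lambda_2-\lambda_1\le C$, which proves the theorem in this case.

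Assume henceforth that $\varepsilon<\varepsilon_0$. Then $\ell$ is as large as we wish. The constants $C_0,C_1,K,\kappa$ below do not depend on $\varepsilon_0$, which is chosen last.

### 6.3 The upper bound

Let $\Lambda$ and $\phi$ be the first eigenvalue and normalized ground state of the interval $(0,1)$. Put $Q(u)=\mathcal E(u)-\Lambda\|u\|^2$. Using $(\xi^2+\zeta^2)^\sigma\ge|\zeta|^\alpha$ and scaling on each vertical section, we get
$$Q(u)\ge\Lambda\int_D(|D_x|^{-\alpha}-1)\,u^2\ge\alpha\Lambda\int_DV(x)\,u^2.\tag{9}$$
In particular $\lambda_1\ge\Lambda$.

For $\delta\le1/4$ let $\phi_\delta$ be the normalized ground state of $(\delta,1-\delta)$. Its eigenvalue is $\Lambda(1-2\delta)^{-\alpha}\le\Lambda+C\delta$, and $|\hat\phi_\delta|\le1$. Let $\eta\in H_0^1(I(\delta))$ satisfy $\|\eta'\|\le k\|\eta\|$ with $k\le1$. By (8), $\eta\otimes\phi_\delta$ vanishes off $D$. Jensen's inequality in $\xi^2$ gives
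$$\frac{Q(\eta\otimes\phi_\delta)}{\|\eta\|^2}\le C\delta+\int\big((k^2+\zeta^2)^\sigma-|\zeta|^\alpha\big)|\hat\phi_\delta|^2\,d\zeta.$$
The bracket is at most $\min(k^\alpha,k^2|\zeta|^{\alpha-2})$. So the integral is at most
$$2k^{1+\alpha}+2k^2\int_k^1\zeta^{\alpha-2}\,d\zeta+k^2\le C\,\Psi(1/k).$$
Therefore
$$Q(\eta\otimes\phi_\delta)\le C\big(\delta+\Psi(1/k)\big)\|\eta\|^2.\tag{10}$$

Take $\delta=\varepsilon$, $k=2\pi/\ell$, and $\eta$ in the span of the first two sine modes of $I(\varepsilon)$. By min–max,
$$\Lambda\le\lambda_1<\lambda_2\le\Lambda+C_0\varepsilon.\tag{11}$$
This proves the upper bound.

### 6.4 Discretization

Let $S=\mathbb R\times(0,1)$, and regard $\phi$ as a function on $S$ depending only on the second coordinate. The semigroup of the process killed on leaving $S$ satisfies $P_t^S\phi=e^{-\Lambda t}\phi$. Let $u$ be in the form domain of $D$ and put $v=u/\phi$. By symmetry of the kernel $p_S$,
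$$e^{-\Lambda t}\|u\|^2-\langle u,P_t^Su\rangle=\frac12\iint(v(z)-v(z'))^2\,p_S(t,z,z')\,\phi(z)\phi(z')\,dz\,dz'.$$
As in [DK, Lemma 2.1], whose proof applies to the strip, $p_S(t,z,z')/t\to A|z-z'|^{-2-\alpha}$ as $t\to0$. Dividing by $t$ and using Fatou's lemma gives
$$Q(u)\ge\frac A2\iint_{S\times S}\frac{(v(z)-v(z'))^2}{|z-z'|^{2+\alpha}}\,\phi(z)\phi(z')\,dz\,dz'.\tag{12}$$

Let $\Omega_j=(j,j+1)\times(0,1)$ and $[u]_j=\int_{\Omega_j}u\phi$. Since $\int_{\Omega_j}\phi^2=1$,
$$0\le\int_{\Omega_j}u^2-[u]_j^2=\frac12\iint_{\Omega_j\times\Omega_j}(v(z)-v(z'))^2\phi(z)^2\phi(z')^2\,dz\,dz'.$$
As $\phi$ is bounded, summing over $j$ and using (12) gives
$$\|u\|^2-CQ(u)\le\sum_j[u]_j^2\le\|u\|^2.\tag{13}$$

Now let $p$ be either $\phi$ or $\varphi_1$. By Cauchy–Schwarz,
$$\big([u]_i[p]_j-[u]_j[p]_i\big)^2\le\|\phi\|_\infty^2\,[p]_i[p]_j\iint_{\Omega_i\times\Omega_j}\Big(\frac up(z)-\frac up(z')\Big)^2p(z)p(z')\,dz\,dz',$$
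where the integral is restricted to $p(z)p(z')>0$. For $i\ne j$ we have $|z-z'|\le3|i-j|$ on $\Omega_i\times\Omega_j$. Put $a_j=[\varphi_1]_j$. Then (12) and (2) give, respectively,
$$\mathcal D_{\mathbb Z}([u])\le CQ(u),\tag{14}$$
$$\sum_{i\ne j,\ a_ia_j>0}\frac{a_ia_j}{|i-j|^{2+\alpha}}\Big(\frac{[u]_i}{a_i}-\frac{[u]_j}{a_j}\Big)^2\le C\big(\mathcal E(u)-\lambda_1\|u\|^2\big).\tag{15}$$

### 6.5 The lower bound

**Step 1: localization.** Let $u\in\operatorname{span}(\varphi_1,\varphi_2)$ with $\|u\|=1$. By (11), $Q(u)\le C_0\varepsilon$. On any block of $n=\lfloor\ell\rfloor$ consecutive integers, $\min[u]_j^2\le1/n$. Since $n\Psi(n)\ge\ell\varepsilon$, Lemma 8 and (14) give
$$[u]_j^2\le C_1/\ell\qquad\text{for all }j.$$

By (9) we can fix $K=K(\alpha)\ge1$ so that $u^2$ has mass at most $1/8$ outside $I\times(0,1)$, where $I=I(K\varepsilon)$. We require $K\varepsilon_0\le1/4$. By (8), $\ell\le|I|\le K\ell$.

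Put $\kappa=\min\{1/8,\,1/(32C_1)\}$. Let $J$ be the set of $j$ such that $[j,j+1]$ has distance at least $\kappa\ell$ from $\mathbb R\setminus I$. At most $2(\kappa\ell+2)$ other unit intervals $(j,j+1)$ meet $I$. For large $\ell$ they contribute at most $1/8$ to $\sum_j[u]_j^2$. Those not meeting $I$ also contribute at most $1/8$. By (13), the whole sum is at least $3/4$ when $\varepsilon_0$ is small. Hence
$$\sum_{j\in J}[u]_j^2\ge\tfrac12\|u\|^2\qquad\text{for all }u\in\operatorname{span}(\varphi_1,\varphi_2).\tag{16}$$

Since $|J|\le K\ell$, we have $|J|\Psi(|J|)\ge\ell\varepsilon/K$. So Lemma 8 gives, for every sequence $g$,
$$\big(\max_Jg-\min_Jg\big)^2\le\frac{C\,\mathcal D_J(g)}{\ell\varepsilon}.\tag{17}$$

**Step 2: a Harnack inequality on $J$.** Note that $a_j>0$ for $j\in J$. Take
$$\eta(x)=\min\Big\{1,\frac{\operatorname{dist}(x,\mathbb R\setminus I)}{\kappa\ell}\Big\},\qquad u=\eta\otimes\phi_{K\varepsilon}.$$
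By (10) with $k=2/(\sqrt\kappa\,\ell)$,
$$\mathcal E(u)-\lambda_1\|u\|^2\le Q(u)\le C\varepsilon\ell.$$
For $j\in J$, the number $[u]_j=\langle\phi_{K\varepsilon},\phi\rangle$ does not depend on $j$. It is at least $1/2$ for small $\varepsilon_0$, because $\phi_\delta\to\phi$ in $L^2$ as $\delta\to0$.

Since $(a-b)^2/(ab)\ge(\log a-\log b)^2$ for $a,b>0$, (15) gives $\mathcal D_J(\log a)\le C\varepsilon\ell$. By (17), $\max_Ja\le C\min_Ja$. Combining this with (16) for $\varphi_1$, we get
$$a_j^2\ge c/\ell\qquad(j\in J).\tag{18}$$

**Step 3: conclusion.** Put $f_j=[\varphi_2]_j/a_j$ for $j\in J$. By (15) and (18), $\mathcal D_J(f)\le C\ell(\lambda_2-\lambda_1)$. Fix $i\in J$ and apply (16) to $\varphi_2-f_i\varphi_1$, whose norm is at least $1$. Using $\sum_ja_j^2\le1$ and (17),
$$\frac12\le\sum_{j\in J}a_j^2(f_j-f_i)^2\le\big(\max_Jf-\min_Jf\big)^2\le\frac{C(\lambda_2-\lambda_1)}\varepsilon.$$
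This proves the lower bound. ∎

## 7. The ground state need not be log-concave

Dyda and Kulczycki asked whether $\varphi_1$ is log-concave on convex domains. The estimates above show that it need not be, so Proposition 7 cannot be obtained in the classical way.

Fix $\alpha\in(0,2)$ and let $D=\{x^2/N^2+(2y-1)^2<1\}$ with $N$ large. Here $V(x)\ge x^2/(2N^2)$ for $|x|<N$, so $\ell^2\le8N^2\varepsilon\le8N^2/\ell$. Also $\varepsilon\to0$ as $N\to\infty$, since $2N=\ell(1)\le\varepsilon^{-2}$. By Step 1 of Section 6.5, $\varphi_1^2$ gives mass at least $7/8$ to $\{|x|\le2KN^{2/3}\}$.

Let $B\subset D$ be the disc of radius $1/4$ centred at $(N/2,1/2)$. If $\varphi_1$ were log-concave, Borell's lemma on the exponential tails of log-concave measures [Bo] would give
$$\int_B\varphi_1^2\le e^{-cN^{1/3}}.$$

On the other hand, let $\chi\ge0$ be a fixed smooth bump translated into $B$. By (2),
$$C\ge\mathcal E(\chi)\ge A(2N)^{-2-\alpha}\int_B\frac{\chi^2}{\varphi_1}\int_{D\setminus B}\varphi_1.$$
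By (16), the last integral is at least $c\sum_Ja_j\ge c$. Cauchy–Schwarz then gives $\int_B\varphi_1\ge cN^{-2-\alpha}$. For large $N$ the two bounds are contradictory.
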